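\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\D}{\Delta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Harmonic heat flow with small energy]{A short proof of the small
energy theorems for the harmonic heat flow of almost complex structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He and Li proved that the harmonic heat flow of an almost complex structure
$J$ exists for all time and subconverges to a K\"ahler structure if the
initial energy is small relative to $\sup|\n J|$. We deduce this, with
exponential convergence, from the maximum principle and an eigenvalue
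inequality. No monotonicity formula, $\epsilon$-regularity theorem or energy
gap is used. With one more integral estimate we recover their theorem on
finite time singularities, with a better bound for the singular time.
\end{abstract}

\maketitle

\section{Introduction}

An almost complex structure $J$ compatible with a Riemannian metric $g$ is
K\"ahler exactly when $\n J=0$. Its failure to be K\"ahler is measured by
the energy
\[
E(J)=\int_M|\n J|^2\,dv,
\]
whose critical points, for fixed $g$, are the harmonic almost complex
structures of Wood \cite{Wood}. He and Li \cite{HL} introduced the
corresponding \emph{harmonic heat flow}
\begin{equation}\label{flow}
\p_tJ=\D J-J\n_pJ\n_pJ,\qquad J(0)=J_0,
\end{equation}
where $\D=\n_p\n_p$ and repeated indices are summed over an orthonormal
frame.

This paper gives short proofs of their two main theorems. Throughout,
$(M,g)$ is a closed manifold, as is implicit in \cite{HL}. We take it to be
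connected and of real dimension $n\geq4$, since on a surface every
compatible $J$ is parallel. The structure $J_0$ is smooth and compatible
with $g$, and $T$ is the maximal existence time of \eqref{flow}.

\begin{thm}\label{main1}
For each $K>0$ there is $\epsilon=\epsilon(K,g)>0$ with the following
property. If $|\n J_0|\leq K$ and $E(J_0)<\epsilon$, then $T=\infty$, and
$J(t)$ converges to a K\"ahler structure, exponentially fast in every $C^k$
norm.
\end{thm}

When the topology rules out such a limit, the flow must become singular.

\begin{thm}\label{main2}
There are $\epsilon_0,C>0$, depending only on $(M,g)$, with the following
property. If $E(J_0)<\epsilon_0$ and the homotopy class of $J_0$ contains no
K\"ahler structure compatible with $g$, then
\[
T\leq C\,E(J_0)^{2/(n-2)},
\]
and $|\n J|$ is unbounded on $M\times[0,T)$.
\end{thm}

These statements contain Theorems 1 and 2 of \cite{HL}. There the
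convergence is along a subsequence, and the proof bounds $T$ with the
exponent $1/(n-2)$. The assumption in \cite{HL} that $\inf E=0$ on the
homotopy class only ensures that initial data as in Theorem \ref{main2}
exist.

He and Li adapt the work of Struwe \cite{S}, Chen--Struwe \cite{CS} and
Chen--Ding \cite{CD} on harmonic maps. Their proof of Theorem \ref{main1}
uses Shi-type estimates, two monotonicity formulas, an
$\epsilon$-regularity theorem, a rescaling argument with Moser's inequality,
and an energy gap obtained by compactness. Fadel, Loubeau, Moreno and
S\'a Earp \cite{FLMS} extend both theorems to $H$-structures by the same
plan, and also prove convergence of the whole flow; see further \cite{FL}.
For $\mathrm G_2$-structures with pointwise small torsion, Dwivedi,
Gianniotis and Karigiannis \cite[Section 5.3]{DGK} take another route. They
combine derivative estimates, an interpolation lemma and a computation of
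$d^2E/dt^2$, and obtain a harmonic limit.

Apart from standard parabolic existence and regularity, our proof of Theorem
\ref{main1} consists of two inequalities for $e=|\n J|^2$. Let $P_s$ be the
scalar heat semigroup. If $e\leq L$ during $[t-s,t]$, then
\[
e(\cdot,t)\leq P_se(\cdot,t-s)+C(1+L^2)s .
\]
Choosing first $s$ and then $\epsilon$ small makes both terms small. So $e$
never reaches $L$, and it is small from time $s$ on. The second inequality
is
\[
\frac{dE}{dt}\leq\Big(\max_Me-\lambda\Big)E,
\]
where $\lambda$ is the least positive eigenvalue of $-\D$. It sends the
energy to zero, so the limit is K\"ahler without any gap theorem. For
Theorem \ref{main2} we add one monotonicity formula, which is proved in
full. The first inequality then replaces $\epsilon$-regularity and
rescaling.

The individual devices have precedents. Bounding the energy density by the
energy through the heat kernel goes back to Eells--Sampson \cite{ES}. For
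maps, small data results that avoid monotonicity formulas appear in
\cite{Da}; see also \cite{Z} for the pseudoharmonic flow. The least positive
eigenvalue of the rough Laplacian is used in \cite[Lemma 5.11]{DGK} to prove
convexity of $E$ in time, whereas we apply it to $dE/dt$ directly. Lemma
\ref{mono} is a shortened form of the computations of Struwe \cite{S},
Hamilton \cite{Ha} and He--Li \cite{HL}. Its use in Theorem \ref{main2} is a
spatially global version of the regularity argument of Grayson--Hamilton
\cite{GH}. No result of these papers is assumed in the proofs of the two
theorems.

Section 2 contains short time existence and the first inequality. The
theorems are proved in Section 3.

\section{The harmonic heat flow}

Compatibility means that $J$ is skew-adjoint and $J^2=-\mathrm{id}$. We use
the Hilbert--Schmidt inner product on endomorphisms, for which left and
right multiplication by $J$ are isometries. The constants $C,C_0,C_1$ depend
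only on $(M,g)$, and $C$ may change from line to line.

\subsection{Short time existence}

Every first derivative of a compatible $J$ anticommutes with $J$. Hence
\eqref{flow} can be written as
\begin{equation}\label{flowQ}
\p_tJ=\D J+Q,\qquad Q=\n_pJ\,J\,\n_pJ .
\end{equation}

\begin{prop}\label{short}
The flow has a unique smooth solution by compatible almost complex
structures on a maximal interval $[0,T)$. If $|\n J|$ is bounded on
$M\times[0,T)$, then so is each $|\n^kJ|$, and $T=\infty$.
\end{prop}

\begin{proof}
If $J$ is skew-adjoint, so is $Q$. Thus \eqref{flowQ} is a semilinear heat
equation with smooth nonlinearity on the vector bundle of skew-adjoint
endomorphisms. Such an equation has a unique smooth short time solution for
smooth initial data \cite[Chapter 15]{Ta}. The tensor $B=J^2+\mathrm{id}$
satisfies
\begin{align*}
(\p_t-\D)B&=JQ+QJ-2\n_pJ\n_pJ\\
&=\n_pB\,J\,\n_pJ+\n_pJ\,J\,\n_pB-2\n_pJ\,B\,\n_pJ .
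\end{align*}
This is linear and homogeneous in $B$, and $B(0)=0$. So $B\equiv0$.

For the second assertion we use the interior $L^p$ and Schauder estimates
for a scalar equation $(\p_t-\D)u=f$ on a parabolic cylinder
\cite[Chapters IV and VII]{Li}. Bounds for $|u|$ and $|f|$ give parabolic
$C^\alpha$ bounds for $u$ and $\n u$ on a smaller cylinder. A parabolic
$C^{k,\alpha}$ bound for $f$ gives in addition a $C^{k+2,\alpha}$ bound for
$u$. In local coordinates each component of $J$ solves such an equation,
with $f$ a smooth function of $(x,J,\n J)$. If $|\n J|$ is bounded,
iterating these estimates on cylinders of a fixed size bounds all
derivatives of $J$ away from $t=0$. Near $t=0$ they are bounded by
smoothness. If $T$ were finite, $J(t)$ would have a smooth limit as
$t\to T$, and the flow could be continued.
\end{proof}

\subsection{Evolution equations and a heat kernel estimate}

Write $e=|\n J|^2$, $E(t)=E(J(t))$ and $E_0=E(J_0)$. Note that $|Q|\leq e$
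and that $Q$ commutes with $J$. If $V$ anticommutes with $J$, then
$\la Q,V\ra=\la JQ,JV\ra=-\la QJ,VJ\ra=-\la Q,V\ra$, so $\la Q,V\ra=0$.
Therefore
\begin{equation}\label{orth}
\la\D J,V\ra=\la\p_tJ,V\ra\qquad\text{for }V=\p_tJ\text{ and }V=\n_iJ .
\end{equation}
In particular $E'=-2\int_M|\p_tJ|^2$, and $E(t)\leq E_0$.

Commuting derivatives gives $\n\D J=\D\n J+Rm*\n J+\n Rm*J$. Also
$|\n Q|\leq C(e^{3/2}+e^{1/2}|\n^2J|)$. By Young's inequality,
\begin{equation}\label{bochner}
\begin{split}
(\p_t-\D)e&\leq-2|\n^2J|^2+C\big(e^{1/2}+e+e^2+e|\n^2J|\big)\\
&\leq C_0(1+e^2).
\end{split}
\end{equation}

Let $P_sf(x)=\int_MH(x,y,s)f(y)\,dv(y)$, where $H$ is the scalar heat kernel
of $(M,g)$. For $s>0$ the kernel is smooth and positive, and it has integral
one in $y$.

\begin{lem}\label{heat}
If $0<s\leq t<T$ and $e\leq L$ on $M\times[t-s,t]$, then
\[
e(\cdot,t)\leq P_se(\cdot,t-s)+C_0(1+L^2)s .
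\]
\end{lem}

\begin{proof}
By \eqref{bochner}, the function
\[
e(\cdot,t-s+\tau)-P_\tau e(\cdot,t-s)-C_0(1+L^2)\tau,\qquad0\leq\tau\leq s,
\]
is a subsolution of the heat equation. It vanishes at $\tau=0$, so it is
nonpositive by the maximum principle.
\end{proof}

\section{Convergence and finite time singularity}

The estimate in Section \ref{secmono} is needed only for Theorem
\ref{main2}. For Theorem \ref{main1} the reader can go directly to Section
\ref{secproof}.

\subsection{A monotonicity formula}\label{secmono}

We use the classical Gaussian bound on a closed manifold \cite{LY},
\begin{equation}\label{gauss}
H(x,y,s)\leq Cs^{-n/2}\exp\Big(-\frac{d(x,y)^2}{8s}\Big),
\qquad0<s\leq1 .
\end{equation}

\begin{lem}\label{mono}
If $E_0\leq1$, then for all $s,t_0\in(0,1]$ with $t_0<T$,
\[
s\,P_se(\cdot,t_0)\leq C_1\big(t_0^{1-n/2}E_0+t_0\big).
\]
\end{lem}

\begin{proof}
Fix a smooth function $\chi$ on $[0,\infty)$ with $0\leq\chi'\leq1$, equal
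to the identity near $0$ and constant beyond half the injectivity radius.
Given $x\in M$, put $d=d(x,\cdot)$ and $\rho=\chi(d)^2$. Then $\rho$ is
smooth on $M$ and, uniformly in $x$,
\begin{equation}\label{rho}
C^{-1}d^2\leq\rho\leq d^2,\qquad|\n\rho|^2\leq4\rho,\qquad
|\n^2\rho-2g|\leq C\rho .
\end{equation}
The last bound holds near $x$ because $\n^2d^2=2g+O(d^2)$, and elsewhere
because $\rho$ has a positive lower bound there. For $0\leq t\leq t_0$ set
\[
\sigma=t_0+2s-t,\qquad G=\sigma^{-n/2}\exp\Big(-\frac{\rho}{4\sigma}\Big),
\qquad Z(t)=\sigma\int_MeG .
\]
From \eqref{rho} we get $\int_MG\leq C$ and
\begin{equation}\label{G}
\begin{gathered}
(\p_t+\D)G=\Big(\frac{2n-\D\rho}{4\sigma}
+\frac{|\n\rho|^2-4\rho}{16\sigma^2}\Big)G\leq\frac{C\rho}{\sigma}\,G,\\
-2\n^2\log G\leq\frac{1+C\rho}{\sigma}\,g,\qquad
|\n G|\leq\frac{\sqrt\rho}{2\sigma}\,G .
\end{gathered}
\end{equation}

Let $W=\n_jG\,\n_jJ$. Integration by parts and \eqref{orth} give
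\[
\frac{d}{dt}\int_MeG
=\int_M\Big(e\,\p_tG-2G|\p_tJ|^2-2\la\p_tJ,W\ra\Big).
\]
The divergence of the vector field $e\n_iG-2\la\n_iJ,W\ra$ has integral
zero. By \eqref{orth} again, this says
\begin{multline*}
0=\int_M\Big(e\,\D G-2\n_i\n_jG\,\la\n_iJ,\n_jJ\ra-2\la\p_tJ,W\ra\\
-2\n_jG\,\la\n_iJ,[\n_i,\n_j]J\ra\Big).
\end{multline*}
Add the two identities. Since $-2G|\p_tJ|^2-4\la\p_tJ,W\ra\leq2|W|^2/G$ and
$|[\n_i,\n_j]J|\leq C$, we obtain
\[
\frac{d}{dt}\int_MeG\leq\int_M\Big(e(\p_t+\D)G
-2G\,(\n_i\n_j\log G)\la\n_iJ,\n_jJ\ra+C|\n G|\sqrt e\Big).
\]
The matrix $\la\n_iJ,\n_jJ\ra$ is positive semidefinite with trace $e$. So
\eqref{G} and $\sigma'=-1$ yield
\[
Z'\leq C\int_M\big(\rho e+\sqrt{\rho e}\,\big)G\leq C+C\int_M\rho eG .
\]
Where $\rho\geq\sqrt\sigma$ we have
$G\leq\sigma^{-n/2}\exp(-1/(4\sqrt\sigma))\leq C$. Hence
$\rho G\leq\sqrt\sigma\,G+C$ everywhere. As $E(t)\leq1$, it follows that
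\[
Z'\leq C\sigma^{-1/2}Z+C .
\]
Now $\int_0^{t_0}\sigma^{-1/2}dt\leq2$, so Gronwall's inequality gives
$Z(t_0)\leq C(Z(0)+t_0)$. Finally $Z(0)\leq t_0^{1-n/2}E_0$, while
\eqref{gauss} and $\rho\leq d^2$ show that $sP_se(\cdot,t_0)\leq CZ(t_0)$ at
the point $x$.
\end{proof}

\subsection{Proof of the main theorems}\label{secproof}

\begin{proof}[Proof of Theorem \ref{main1}]
Since $M$ is closed, the operator $-\D$ on sections of $\mathrm{End}(TM)$
has discrete nonnegative spectrum. Let $\lambda$ be its least positive
eigenvalue, and put $L=K^2+\lambda$. Choose first $s>0$ and then
$\epsilon>0$ so that
\[
C_0(1+L^2)s\leq\frac\lambda4,\qquad
\epsilon\max_{M\times M}H(\cdot,\cdot,s)\leq\frac\lambda4 .
\]
Suppose that $e\leq L$ on $M\times[0,t]$. Apply Lemma \ref{heat} on $[0,t]$
if $t\leq s$, and on $[t-s,t]$ if $t\geq s$. Since $e(\cdot,0)\leq K^2$ and
the energy stays below $\epsilon$, we get
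\begin{equation}\label{small}
e(\cdot,t)\leq K^2+\frac\lambda4\quad\text{if }t\leq s,\qquad\quad
e(\cdot,t)\leq\frac\lambda2\quad\text{if }t\geq s .
\end{equation}
Both bounds are less than $L$, so there is no first time at which
$\max_Me=L$. Thus $e<L$ on $[0,T)$. By Proposition \ref{short}, $T=\infty$
and each $|\n^kJ|$ is uniformly bounded. Moreover \eqref{small} holds for
all $t$.

Expand $J$ in an orthonormal basis of eigensections of $-\D$, with
eigenvalues $\lambda_j$ and coefficients $a_j$. Each $\lambda_j$ is either
zero or at least $\lambda$, so
\[
\int_M|\D J|^2=\sum\lambda_j^2a_j^2\geq\lambda\sum\lambda_ja_j^2=\lambda E .
\]
For $t\geq s$ we have $|Q|^2\leq e^2\leq\lambda e/2$, and therefore
\[
E'=-2\int_M\la\D J,\D J+Q\ra\leq\int_M|Q|^2-\int_M|\D J|^2
\leq-\frac\lambda2E .
\]

Hence $\|\n J\|_{L^2}$ decays exponentially. By induction so does
$\|\n^kJ\|_{L^2}$ for every $k\geq1$, because
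\[
\|\n^{k+1}J\|_{L^2}^2\leq\|\n^kJ\|_{L^2}\,\|\D\n^kJ\|_{L^2}
\]
and the last factor is bounded. By the Sobolev embedding and \eqref{flowQ},
both $\n J$ and $\p_tJ$ decay exponentially in every $C^k$ norm. So $J(t)$
converges exponentially in every $C^k$ norm to a compatible structure
$J_\infty$, and $\n J_\infty=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Choose $\theta\in(0,\frac12]$ with $5C_0\theta\leq\frac14$, and then
$\delta\in(0,1]$ with $2C_1\delta\leq\theta/4$. Put
\[
r=(E_0/\delta)^{2/(n-2)},\qquad K=\sqrt{2/\delta}.
\]
Here $r>0$, since $J_0$ is not K\"ahler. Take
$\epsilon_0\leq\min\{1,\epsilon(K,g)\}$ so small that $E_0<\epsilon_0$
implies $r\leq\delta/2$. By Proposition \ref{short} it suffices to prove
$T\leq r$. Suppose instead that $T>r$, and let $I=[r,\delta]\cap[0,T)$.
Lemma \ref{mono} gives
\begin{equation}\label{entropy}
P_se(\cdot,t)\leq\frac{\theta}{4s}\qquad\text{for }t\in I,\ 0<s\leq1 .
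\end{equation}

We claim that $(t-r)e<1$ on $M\times I$. Otherwise there is a first time
$t\in I$ at which $L=\max_Me(\cdot,t)$ satisfies $(t-r)L=1$. Then $L\geq1$.
Let $s=\theta/L\leq(t-r)/2$. By the choice of $t$ we have $e\leq2L$ on
$M\times[t-s,t]$. Lemma \ref{heat} and \eqref{entropy} now give
\[
L\leq\frac{\theta}{4s}+C_0(1+4L^2)s\leq\frac L4+5C_0\theta L\leq\frac L2,
\]
which is impossible. This proves the claim.

If $T\leq\delta$, the claim bounds $e$ near time $T$, contrary to
Proposition \ref{short}. Hence $T>\delta$, and
$e(\cdot,\delta)\leq1/(\delta-r)\leq K^2$. Theorem \ref{main1} applies to
$J(\delta)$, so the flow converges smoothly to a K\"ahler structure
$J_\infty$. The path $J(t)$, $0\leq t\leq\infty$, is a homotopy from $J_0$
to $J_\infty$ through compatible structures. This contradicts the
hypothesis.
\end{proof}

We end with an example showing that compactness is needed in Theorem
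\ref{main1}. Let $M$ be the product of the hyperbolic disc $(D,J_D)$ and a
flat four-torus with parallel quaternionic structures $I_1,I_2,I_3$. A map
$u\colon D\to S^2$ defines a compatible structure
$J=J_D\oplus\sum_\alpha u^\alpha I_\alpha$. This is a stationary solution of
\eqref{flow} exactly when $\D u+|\n u|^2u=0$, that is, when $u$ is harmonic.
Identify $S^2$ with the Riemann sphere and take the holomorphic map
$u(z)=az$, with $a\neq0$. Then $J$ is stationary and not K\"ahler, although
both $\sup|\n J|$ and $E(J)$ tend to zero as $a\to0$.

\end{document}
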